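\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\nabla\times}
\renewcommand{\div}{\nabla\cdot}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fl}{Fl}

\title{Magneto-Acousto-Electric Tomography with One Coil:\\
Uniqueness for Bounded Measurable Conductivities\\ and Global Stability}
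\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In magneto-acousto-electric tomography (MAET) with magnetic field measurements, each detection coil provides one internal current density. We prove that the current density of a single, arbitrary coil determines every bounded measurable, uniformly positive conductivity in every simply connected domain of $\R^3$. No regularity, smallness, boundary value or nonzero constraint is assumed. In a domain with first Betti number $b$, any $b+1$ disjoint coils suffice, and one coil can fail in a solid torus. In bounded simply connected Lipschitz domains, we also prove H\"older stability up to the boundary, from $L^2$ data, for conductivities of bounded variation or of any positive fractional smoothness. A convex minimization recovers the conductivity at the same rate. The main tool is a quantitative chain rule for the curl which requires no smoothness of the multiplier.
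\end{abstract}

\section{Introduction}

The electrical conductivity of biological tissue carries diagnostic information largely because it changes abruptly from one tissue to another. Organ boundaries and tumor margins are discontinuities of the conductivity, and their shapes are unknown. A theory of conductivity imaging should therefore admit discontinuous coefficients, and ideally all bounded measurable ones.

For electrical impedance tomography (EIT), uniqueness in this class holds in the plane \cite{AP}. In three dimensions it is known under regularity assumptions, such as H\"older continuity with a large enough exponent \cite{Liu}, and a recent preprint constructs two bounded measurable scalar conductivities on a ball with the same full boundary data \cite{OpenAI}. Coupled-physics methods supply internal data and are much more stable than EIT. Their analysis, however, usually differentiates the coefficient and requires some field or Jacobian not to vanish; see \cite{AC} and the references therein.

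Magneto-acousto-electric tomography (MAET) is one of these methods. Ultrasound moves the tissue in a static magnetic field, and the resulting Lorentz current is detected by electrodes \cite{Wen,Kun} or, without contact, by external coils \cite{Guo,ZG}. For the coil modality, Qiu and Zheng \cite{QZ} derive a quasi-static model and show that the signal in a coil $L$ determines an internal current density $J_L$. For Lipschitz conductivities, they prove H\"older stability on compact subsets, with $J_L$ measured in $H({\rm curl})$. Under smallness conditions they also obtain Lipschitz stability in regions of interest. The same current occurs in magnetoacoustic tomography with magnetic induction. There, Lipschitz conductivities with known boundary values are studied in \cite{QS}, using one component of the curl of the current, and reconstruction schemes for a planar model are analyzed in \cite{ABM}. To our knowledge, uniqueness from one induced current in three dimensions has been open even for conductivities of bounded variation.

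This paper settles the uniqueness question with no regularity at all. \emph{In a simply connected domain, the current $J_L$ of any one coil determines every bounded measurable, uniformly positive conductivity} (Theorem~\ref{thm:unique}). The domain may be rough or unbounded, so the half-space is included. If its first Betti number is $b$, then any $b+1$ disjoint coils suffice. The topology matters, since one coil can fail in a solid torus even for analytic conductivities. For bounded simply connected Lipschitz objects, the measured signal determines the shape of the object as well (Corollary~\ref{cor:emf}).

The proof is quantitative. For such objects it gives the global estimate
\[
 \|\sigma_1-\sigma_2\|_{L^1(\Omega)}\le C\|J_1-J_2\|_{L^2(\Omega)}^{\beta}
\]
with some $\beta>0$, under an a priori bound in $BV$ or in $H^t$ for any $t>0$ (Theorem~\ref{thm:stab}). The $L^2$ norm on the right is a constant multiple of an $L^2$ norm of the measured signals. If the error is measured in a weak norm, only one of the two conductivities needs the a priori bound. This leads to a convex reconstruction with a H\"older rate (Corollary~\ref{cor:convex}).

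Our starting point is the sign multiplier used in \cite{QZ}, a device which goes back to Alessandrini \cite{Al}. If two conductivities have the same current and $E$ is the electric field of the first, then $hE$ is a gradient, where $h=1-\sigma_1/\sigma_2$. One wishes to conclude that $|h|E$ is also a gradient. This is immediate for Lipschitz $h$. For measurable $h$ it is a chain rule problem of the kind studied in transport theory \cite{DL}, and the corresponding rule for the divergence is false for bounded fields in three dimensions \cite{CGSW}. Positive results in the plane come from the structure of level sets of a stream function \cite{ABC,BG,GK}. From these works we take the insight that planar topology can replace regularity, provided that the zero set of the field is controlled. Our argument uses the fact that the curl can be tested on planar squares. In each square we pair boundary points by noncrossing trajectories, and compare a version of the truncated variation \cite{Lo} at their two ends. The resulting estimate is stable under perturbations, and averaging it over squares gives the chain rule in space.

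Section~\ref{sec:model} recalls the model and shows that the current is nonzero almost everywhere. Section~\ref{sec:chain} proves the chain rule. Uniqueness is established in Section~\ref{sec:unique}, and stability and reconstruction in Section~\ref{sec:stab}. Section~\ref{sec:con} contains concluding remarks.

\section{Mathematical model}\label{sec:model}

We use the model of \cite{QZ}. The object is a domain $\Omega\subset\R^3$. A \emph{coil} is an oriented, regular, simple closed $C^1$ curve $L\subset\R^3\setminus\overline\Omega$. It defines the fields
\[
 C_L(x)=-\frac{\mu}{4\pi}\oint_L\frac{dy}{|x-y|},\qquad G_L=\curl C_L,
\]
where $\mu>0$ is the permeability. The adjoint problem is
\begin{equation}\label{eq:w}
 \begin{cases}
 \div(\sigma\nabla w_L)=\div(\sigma C_L)&\text{in }\Omega,\\
 \sigma\partial_\nu w_L=\sigma C_L\cdot\nu&\text{on }\partial\Omega .
 \end{cases}
\end{equation}
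Its electric field and current density are
\[
 E_L=C_L-\nabla w_L,\qquad J_L=\F_L(\sigma)\coloneqq\sigma E_L .
\]
Suppose that $\Omega$ is bounded, and extend $J_L$ by zero. The electromotive force $m_L(t;y)$ produced in $L$ by an acoustic point source at $y$ satisfies
\begin{equation}\label{eq:wave}
 (\partial_t^2-c_0^2\Delta_y)m_L=0,\qquad m_L|_{t=0}=0,\qquad
 \partial_tm_L|_{t=0}=\varrho^{-1}B_0\cdot\curl J_L\quad\text{in }\R^3,
\end{equation}
and it is observed for $y\notin\overline\Omega$; see \cite[Section 3.1]{QZ}. The sound speed $c_0$, the mass density $\varrho$ and the static field $B_0$ are known constants.

\subsection{Notations}

Functions on an open set $U$ are extended by zero. We write
\[
 U_d=\{x\in U:\dist(x,\partial U)>d\},\qquad D_zf=f(\cdot+z)-f,
\]
and $\varphi_\rho$ is a standard radial mollifier supported in $B(0,\rho)$. When the center $x$ is understood, we put
\[
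 \|f\|_{p,\rho}=\Big(\fint_{B(x,\rho)}|f|^p\Big)^{1/p}.
\]
For $\lambda\in(0,1)$, $\Lambda>0$ and $s\in(0,1]$, the admissible classes are
\begin{align*}
 \Sigma(\lambda)&=\{\sigma\in L^\infty(\Omega):\lambda\le\sigma\le\lambda^{-1}\},\\
 \Sigma^s(\lambda,\Lambda)&=\{\sigma\in\Sigma(\lambda):\|D_z\sigma\|_{L^1(\R^3)}\le\Lambda|z|^s\text{ for all }z\in\R^3\}.
\end{align*}
In a bounded Lipschitz domain, a subset of $\Sigma(\lambda)$ which is bounded in $BV(\Omega)$ lies in some $\Sigma^1(\lambda,\Lambda)$. A subset which is bounded in $H^t(\Omega)$, $t>0$, lies in some $\Sigma^s(\lambda,\Lambda)$.

The gradients form a closed subspace of $L^2(\Omega)$,
\[
 \G=\{\nabla\phi\in L^2(\Omega):\phi\in H^1_{\rm loc}(\Omega)\},
\]
which equals $\nabla H^1(\Omega)$ if $\Omega$ is bounded and Lipschitz. Let $b(\Omega)$ be the first Betti number of $\Omega$; it is zero when $\Omega$ is simply connected. By de Rham's theorem, the space of curl-free fields in $L^2(\Omega)$, modulo $\G$, has dimension at most $b(\Omega)$.

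\subsection{Preliminaries on the adjoint problem}

The field $C_L$ is smooth off $L$ and is $O(|x|^{-2})$ at infinity, so $C_L\in L^2(\Omega)$. The weak form of \eqref{eq:w} is
\begin{equation}\label{eq:weak}
 E_L-C_L\in\G,\qquad \sigma E_L\perp\G .
\end{equation}
For any domain and any $\sigma\in\Sigma(\lambda)$, the Lax--Milgram theorem gives a unique solution. It satisfies $\curl E_L=G_L$ in $\Omega$ and $\div J_L=0$ in $\R^3$.

We need two forms of Meyers' theorem. First, there is $p=p(\lambda)>2$ such that every $H^1$ solution of $\div(\sigma(\nabla v+a))=0$ in $B(x,2\rho)$ satisfies \cite{Me}
\begin{equation}\label{eq:meyers}
 \|\nabla v\|_{p,\rho}\le C(\lambda)\big(\|\nabla v\|_{2,2\rho}+\|a\|_{L^\infty(B(x,2\rho))}\big).
\end{equation}
Second, if $\Omega$ is bounded and Lipschitz, then after decreasing $p=p(\lambda,\Omega)>2$ we have \cite{Gr,GM}
\begin{equation}\label{eq:Lp}
 \|E_L\|_{L^p(\Omega)}\le C(\lambda,\Omega,L).
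\end{equation}
Throughout, $\gamma=\frac12-\frac1p>0$.

The next lemma and its proof are those of \cite[Lemma 4.4]{QZ}, written for several coils.

\begin{lemma}\label{lem:G}
Let $L_0,\dots,L_b$ be pairwise disjoint coils, and let $G=\sum a_jG_{L_j}$ with real coefficients that are not all zero. Then $G$ is curl-free, harmonic and not identically zero in the connected open set $\R^3\setminus\bigcup L_j$. In particular, $G\ne0$ almost everywhere.
\end{lemma}
\begin{proof}
The field $G$ is locally integrable and divergence-free in $\R^3$. Its curl is $-\mu\sum a_j[L_j]$, where $[L_j]$ is the vector measure of integration along $L_j$. This measure is nonzero and is supported on the coils. The last assertion follows from analyticity.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\sigma\in\Sigma(\lambda)$, and let $E\in L^2(\Omega)$ satisfy $\div(\sigma E)=0$ and $\curl E=G\in C^\infty(\Omega)$. If $B(x,2\rho)\subset\subset\Omega$, then
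\begin{align}
 \rho\,|G*\varphi_\rho(x)|&\le C\|E\|_{2,\rho},\label{eq:LB}\\
 \|E\|_{p,\rho}&\le C(\lambda)\big(\|E\|_{2,2\rho}+\rho\|G\|_{L^\infty(B(x,2\rho))}\big).\label{eq:RH}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:LB}, move the curl onto the mollifier. For \eqref{eq:RH}, set
\[
 a(y)=\int_0^1tG(x+t(y-x))\times(y-x)\,dt .
\]
In $B(x,2\rho)$ we have $\curl a=G$ and $|a|\le\rho\|G\|_{L^\infty(B(x,2\rho))}$. Thus $E=\nabla v+a$ there, and \eqref{eq:meyers} applies.
\end{proof}

We can now exclude zero sets of positive measure. As in \cite{FG}, a density point of the zero set would be a zero of infinite order. The contradiction then comes from \eqref{eq:LB}, so no unique continuation property is needed.

\begin{proposition}\label{prop:nonzero}
In the setting of Lemma~\ref{lem:local}, if $G\ne0$ almost everywhere, then $E\ne0$ almost everywhere.
\end{proposition}
\begin{proof}
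Otherwise $\{E=0\}$ has a density point $x\in\Omega$ with $G(x)\ne0$. For small $\rho$, \eqref{eq:LB} gives $\|E\|_{2,\rho}\ge c\rho$ with $c>0$. Hence \eqref{eq:RH} becomes $\|E\|_{p,\rho}\le C\|E\|_{2,2\rho}$. By H\"older's inequality,
\[
 \|E\|_{2,\rho}\le\left(\frac{|\{E\ne0\}\cap B(x,\rho)|}{|B(x,\rho)|}\right)^{\gamma}\|E\|_{p,\rho}\le\frac14\|E\|_{2,2\rho}
\]
for all small $\rho$. Iteration gives $\|E\|_{2,\rho}=O(\rho^2)$, contrary to the lower bound.
\end{proof}

\section{A chain rule for the curl with a measurable multiplier}\label{sec:chain}

Suppose that $\nabla u=hE$. The integral of $|h|E$ along a short segment is then essentially the variation of $u$, multiplied by the sign of the tangential component of $E$. The variation is unstable under uniformly small perturbations of $u$, so we truncate it. For an absolutely continuous function $u$ on a compact segment $I$, and $\eps>0$, define
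\[
 V_\eps(u;I)=\sup\Big\{\sum_{k=1}^n|u(x_k)-u(x_{k-1})|-n\eps\Big\},
\]
where the supremum is over $n\ge0$ and monotone sequences $x_0,\dots,x_n$ in $I$. The definition gives
\begin{gather}
 \max\Big\{0,\Big|\int_Iu'\Big|-\eps\Big\}\le V_\eps(u;I)\le\int_I|u'|,\label{eq:V1}\\
 |V_\eps(u;I)-V_\eps(v;I)|\le\int_I|u'-v'|.\label{eq:V2}
\end{gather}
If a point cuts $I$ into $I_1$ and $I_2$, then
\begin{equation}\label{eq:V3}
 |V_\eps(u;I)-V_\eps(u;I_1)-V_\eps(u;I_2)|\le\eps .
\end{equation}
Indeed, inserting the cut point into a sequence, or concatenating two sequences, adds one link.

\subsection{Circulation around a square}

Let $Q\subset\R^2$ be a closed square of side $\ell$. Divide each side into $N$ equal closed segments, and attach a sign $\varsigma_I\in\{-1,1\}$ to each of the $4N$ segments $I$. We write $t^-=\max\{-t,0\}$.

\begin{lemma}\label{lem:square}
Let $E=(E_1,E_2)$ and $u$ be smooth near $Q$. Suppose that, on $Q$,
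\[
 |\partial_1E_2-\partial_2E_1|\le M,\qquad \nabla u=hE+R,\qquad |h|\le M,
\]
with Borel $h$ and $R$. Let $a$ be the counterclockwise tangential component of $E$ on $\partial Q$. Then, for all $\eps,\eta>0$ and $\xi\in\R^2$,
\begin{equation}\label{eq:square}
\begin{split}
 \Big|\sum_I\varsigma_IV_\eps(u;I)\Big|\le C(M)\Big\{&\mathcal S+\sum_I\int_I(\varsigma_Ia)^-+\int_{\partial Q}|R|\\
 &+\frac1\eta\int_Q|E||R|+N^2\eps+\frac\eta\eps\int_{\partial Q}|\nabla u|\Big\},
\end{split}
\end{equation}
where $\mathcal S=\min\big\{\ell^2,\ |\xi|^{-1}\big(\ell^3+\int_Q|E-\xi|\big)\big\}$, with $\mathcal S=\ell^2$ if $\xi=0$.
\end{lemma}

\begin{proof}
Let $X=(E_2,-E_1)$, extended from $Q$ to a smooth field with compact support. On $Q$ we have $|\div X|\le M$ and $|X\cdot\nabla u|\le|E||R|$. The outer normal component of $X$ on $\partial Q$ is $a$. We call $\Fl(S)=\int_S|a|$ the flux of a set $S\subset\partial Q$.

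\emph{Step 1: pairing the boundary points.}
Let $\Gamma$ be the set of points of $\partial Q$ which are not endpoints of segments and at which $a\ne0$. For $x\in\Gamma$, let $\Psi_x(t)$ be the trajectory that starts at $x$ and enters $Q$. It follows $X$ if $a(x)<0$ and $-X$ if $a(x)>0$. Let $T(x)>0$ be the minimum of $1$ and its first return time to $\partial Q$.

For each sign of $a$, the map $(x,t)\mapsto\Psi_x(t)$ is injective on $\{0<t<T(x)\}$. By Liouville's formula its Jacobian is at least $e^{-M}|a(x)|$. Hence, for every Borel $f\ge0$,
\begin{equation}\label{eq:flow}
 \int_\Gamma|a(x)|\int_0^{T(x)}f(\Psi_x(t))\,dt\,ds_x\le2e^M\int_Qf .
\end{equation}
Taking $f=1$ shows that $\Fl(\{T=1\})\le C\ell^2$. If $T(x)=1$, then
\[
 \Big|\int_0^1E(\Psi_x(t))\,dt\Big|=|\Psi_x(1)-x|\le2\ell,
 \quad\text{so}\quad
 |\xi|\le2\ell+\int_0^1|E(\Psi_x(t))-\xi|\,dt .
\]
Integrate this against $|a|\,ds$ over $\{T=1\}$ and use \eqref{eq:flow} again. Together, the two bounds give
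\begin{equation}\label{eq:slow}
 \Fl(\{T=1\})\le C\mathcal S .
\end{equation}

For $T(x)<1$, put $Px=\Psi_x(T(x))$. The points with $Px\notin\Gamma$ have zero flux. To see this, note that the flow map on $\partial Q\times[-1,1]$ has zero Jacobian wherever $a=0$. By the area formula, the image of $(\partial Q\setminus\Gamma)\times[-1,1]$ is a null set. It contains the trajectories in question, so the claim follows from \eqref{eq:flow} with $f$ its indicator function.

On the relatively open set $\Gamma'=\{x\in\Gamma:T(x)<1,\ Px\in\Gamma\}$, both ends of the trajectory are transversal to $\partial Q$. Thus $P$ is a smooth involution of $\Gamma'$ which reverses the sign of $a$. Liouville's formula gives $\Fl(PS)\le e^M\Fl(S)$ for $S\subset\Gamma'$. Also, \eqref{eq:flow} with $f=|E||R|$ gives
\[
 \int_{\Gamma'}|a(x)|\,|u(Px)-u(x)|\,ds_x\le C\int_Q|E||R| .
\]
Let $K_0$ be the set of $x\in\Gamma'$ such that $|u(Px)-u(x)|\le\eta$ and such that, at both $x$ and $Px$, the sign of $a$ is the sign attached to the segment. Then $PK_0=K_0$. By \eqref{eq:slow} and Chebyshev's inequality,
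\begin{equation}\label{eq:K0}
 \Fl(\partial Q\setminus K_0)\le C\Big(\mathcal S+\sum_I\int_I(\varsigma_Ia)^-+\frac1\eta\int_Q|E||R|\Big).
\end{equation}

Let $u'$ be the tangential derivative of $u$. We shall prove that, for each compact $K\subset K_0$ with $PK=K$,
\begin{equation}\label{eq:comb}
 \Big|\sum_I\varsigma_IV_\eps(u;I)\Big|\le32N^2\eps+3\int_{\partial Q\setminus K}|u'|+\frac{2\eta}\eps\int_{\partial Q}|u'| .
\end{equation}
Such sets exhaust $K_0$ in measure, and $|u'|\le M|a|+|R|$. So \eqref{eq:K0} and \eqref{eq:comb} imply the lemma.

\emph{Step 2: the pairing is monotone.}
For segments $I,I'$, let $K_{II'}=\{x\in K\cap I:Px\in I'\}$, and let $H_{II'}\subset I$ be the convex hull of this compact set. It is empty unless $\varsigma_{I'}=-\varsigma_I$. In particular, $P$ maps $K\cap I$ into the arc $\partial Q\setminus I$.

Distinct trajectories are disjoint simple arcs in $Q$. By the Jordan curve theorem their pairs of endpoints do not interlace on $\partial Q$. Hence $P\colon K\cap I\to\partial Q\setminus I$ reverses the counterclockwise order. It follows that $K\cap H_{II'}=K_{II'}$, that the hulls are pairwise disjoint, and that $P$ is a monotone bijection from $K_{II'}$ onto $K_{I'I}$.

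Cut $I$ at the endpoints of its hulls. There are at most $8N$ cuts, and the interiors of the pieces other than the hulls do not meet $K$. By \eqref{eq:V1} and \eqref{eq:V3},
\begin{equation}\label{eq:cut}
 \Big|V_\eps(u;I)-\sum_{I'}V_\eps(u;H_{II'})\Big|\le8N\eps+\int_{I\setminus K}|u'| ,
\end{equation}
where empty hulls are omitted.

\emph{Step 3: comparing paired hulls.}
Let $H=H_{II'}$ and $H'=H_{I'I}$ be nonempty. For $x\in H$, put $\pi(x)=\max\{y\in K\cap H:y\le x\}$. The function $u-u\circ\pi$ vanishes on $K\cap H$ and equals $u-u(c)$ on each component $(c,d)$ of $H\setminus K$. Its total variation is therefore at most $2\int_{H\setminus K}|u'|$.

In computing $V_\eps(u;H)$ we may restrict to sequences with $n\eps\le\int_H|u'|$, since the others give negative values. For such a sequence, the points $y_k=P\pi(x_k)$ form a monotone sequence in $H'$, and
\[
 \sum_{k=1}^n|u(x_k)-u(x_{k-1})|\le\sum_{k=1}^n|u(y_k)-u(y_{k-1})|+2n\eta+2\int_{H\setminus K}|u'| .
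\]
Subtract $n\eps$, take the supremum, and then exchange $H$ and $H'$. This gives
\[
 |V_\eps(u;H)-V_\eps(u;H')|\le2\int_{(H\cup H')\setminus K}|u'|+\frac{2\eta}\eps\int_{H\cup H'}|u'| .
\]
The hulls $H$ and $H'$ lie in segments of opposite signs. Summing over the pairs and using \eqref{eq:cut} proves \eqref{eq:comb}.
\end{proof}

\subsection{Averaging in three dimensions}

Let $U\subset\R^3$ be bounded and open, and let $u\in H^1(U)$ satisfy
\begin{equation}\label{eq:setting}
\begin{gathered}
 \nabla u=hE+R,\qquad \delta\coloneqq\|R\|_{L^2(U)}\le1,\\
 |U|,\ \|h\|_{L^\infty(U)},\ \|E\|_{L^2(U)},\ \|\curl E\|_{L^\infty(U)}\le M .
\end{gathered}
\end{equation}
Define
\[
 \omega(t)=\sup_{|z|\le t}\|D_zE\|_{L^1(\R^3)},\qquad Z(\tau)=|\{x\in U:|E(x)|\le\tau\}| .
\]
Given a positively oriented orthonormal frame $e_1,e_2,e_3$, we take components in that frame. Put $\varsigma_i=1$ where $E_i\ge0$ and $\varsigma_i=-1$ elsewhere. Our substitute for $|h|E$ at scale $\rho$ is the field $F^\rho$ given by
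\begin{equation}\label{eq:F}
 F_i^\rho(x)=\frac{\varsigma_i(x)}\rho\,V_{\rho^3}\big(u;[x,x+\rho e_i]\big),\qquad x\in U_\rho,
\end{equation}
and by zero elsewhere. It is defined almost everywhere, because $u$ is absolutely continuous on almost every line in each direction. By \eqref{eq:V1}, in $U_\rho$ we have
\begin{equation}\label{eq:Fbounds}
 \rho^{-1}|D_{\rho e_i}u(x)|-\rho^2\le|F_i^\rho(x)|\le\fint_0^\rho|\partial_iu(x+te_i)|\,dt .
\end{equation}
In particular, $\|F^\rho\|_{L^2}\le\|\nabla u\|_{L^2(U)}\le C(M)$.

\begin{proposition}\label{prop:chain}
Assume \eqref{eq:setting}. For each $\tau\in(0,1]$ there is a frame such that, whenever $\ell=N\rho\le1$ with $N$ a positive integer and $\Phi\in C_c^2(U_{3\ell})$,
\begin{equation}\label{eq:chain}
 \Big|\int F^\rho\cdot\curl\Phi\Big|\le C(M)\|\Phi\|_{C^2}
 \Big(Z(\tau)+\tau^2+\frac{\ell+\omega(2\ell)}{\tau^2}+\frac{\omega(\rho)}\ell+\frac\delta{\rho^5}\Big).
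\end{equation}
\end{proposition}

\begin{proof}
If $|E(x)|>\tau$ and $e$ is uniformly distributed on the unit sphere, then $|E(x)\times e|\le\tau^2$ with probability at most $\tau^2$. Averaging over rotations, we find a frame with
\begin{equation}\label{eq:frame}
 \sum_{i=1}^3|\{x\in U:|E(x)\times e_i|\le\tau^2\}|\le3Z(\tau)+3M\tau^2 .
\end{equation}
By linearity and cyclic symmetry it suffices to treat $\Phi=\phi e_3$. Write $F=F^\rho$. For $x\in U_{3\ell}$, the discrete circulation of $F$ around $Q_x=x+[0,\ell]e_1+[0,\ell]e_2$ is
\begin{multline*}
 \mathcal C(x)=\rho\sum_{k=0}^{N-1}\big[F_1(x+k\rho e_1)+F_2(x+\ell e_1+k\rho e_2)\\
 -F_1(x+\ell e_2+k\rho e_1)-F_2(x+k\rho e_2)\big].
\end{multline*}
Moving the translations onto $\phi$ and using Taylor's formula, we get
\begin{equation}\label{eq:taylor}
 \Big|\ell^{-2}\int\mathcal C\phi-\int(F_1\partial_2\phi-F_2\partial_1\phi)\Big|\le C\ell\|\phi\|_{C^2}\|F\|_{L^1}.
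\end{equation}
The second integral is $\int F\cdot\curl\Phi$. It remains to bound $\ell^{-2}\int_{U_{3\ell}}|\mathcal C|$.

We have $\mathcal C(x)=\sum_I\varsigma_IV_{\rho^3}(u;I)$. Here the segment $I=[y,y+\rho e_i]$ has the sign $\varsigma_i(y)$ if it lies on the bottom or right side of $Q_x$, and the sign $-\varsigma_i(y)$ otherwise. In both cases $\varsigma_Ia=\varsigma_i(y)E_i$ on $I$. Since $\varsigma_i(y)E_i(y)\ge0$,
\begin{equation}\label{eq:signerr}
 \int_I(\varsigma_Ia)^-\le\int_0^\rho|E(y+te_i)-E(y)|\,dt .
\end{equation}

We apply Lemma~\ref{lem:square} to the components of $E$ and $R$ tangent to $Q_x$, with
\[
 \eps=\rho^3,\qquad\eta=\rho^5,\qquad\xi=(E_1(x),E_2(x)).
\]
This is legitimate for almost every $x$. Indeed, fix a Borel representative of $h$ with $|h|\le M$, and keep the signs and $\xi$ unchanged. The lemma applies to mollifications $E^n,u^n$, with $R^n=\nabla u^n-hE^n$. These fields converge in $L^2_{\rm loc}(U)$, as does $\nabla u^n$. By Fubini's theorem and \eqref{eq:V2}, both sides of \eqref{eq:square} converge in $L^1(U_{3\ell})$ as functions of $x$.

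Now integrate \eqref{eq:square} in $x$ and divide by $\ell^2$. For $\mathcal S$, use the first entry of the minimum where $|\xi|=|E(x)\times e_3|\le\tau^2$, and the second entry elsewhere. By \eqref{eq:frame} and \eqref{eq:signerr}, the six terms are bounded, in order, by $C(M)$ times
\[
 Z(\tau)+\tau^2+\frac{\ell+\omega(2\ell)}{\tau^2},\qquad
 \frac{\omega(\rho)}\ell,\qquad\frac\delta\ell,\qquad\frac\delta{\rho^5},\qquad\rho,\qquad\frac{\rho^2}\ell .
\]
Since $\rho\le\ell\le1$, this and \eqref{eq:taylor} prove \eqref{eq:chain}.
\end{proof}

\begin{corollary}\label{cor:chain}
Let $\Omega\subset\R^3$ be open. Let $E\in L^2_{\rm loc}(\Omega)$ satisfy $\curl E\in L^\infty_{\rm loc}(\Omega)$ and $E\ne0$ almost everywhere. If $h\in L^\infty(\Omega)$ and $\curl(hE)=0$, then $\curl(|h|E)=0$.
\end{corollary}
\begin{proof}
In a ball $U\subset\subset\Omega$ we have $hE=\nabla u$, so \eqref{eq:setting} holds with $\delta=0$. Fix $\Phi\in C_c^\infty(U)$, a number $\tau$ with its frame, and a small $\ell$. Let $\rho=\ell/N\to0$. By \eqref{eq:Fbounds}, $F_i^\rho$ converges in $L^2_{\rm loc}(U)$ to $\varsigma_i|\partial_iu|=|h|E_i$. Also $\omega(t)\to0$ as $t\to0$, by continuity of translations in $L^1$. Therefore
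\[
 \Big|\int|h|E\cdot\curl\Phi\Big|\le C\|\Phi\|_{C^2}\Big(Z(\tau)+\tau^2+\frac{\ell+\omega(2\ell)}{\tau^2}\Big).
\]
The left side does not depend on the frame. Let $\ell\to0$ and then $\tau\to0$. Since $E\ne0$ almost everywhere, $Z(\tau)\to0$.
\end{proof}

\section{Uniqueness of recovering a bounded measurable conductivity}\label{sec:unique}

\begin{theorem}\label{thm:unique}
Let $\Omega\subset\R^3$ be any domain with $b=b(\Omega)<\infty$, and let $L_0,\dots,L_b$ be pairwise disjoint coils. If $\sigma_1,\sigma_2\in\Sigma(\lambda)$ and
\[
 \F_{L_j}(\sigma_1)=\F_{L_j}(\sigma_2),\qquad j=0,\dots,b,
\]
then $\sigma_1=\sigma_2$ almost everywhere. In particular, if $\Omega$ is simply connected, then $\F_L$ is injective on $\Sigma(\lambda)$ for every coil $L$.
\end{theorem}
\begin{proof}
Let $h=1-\sigma_1/\sigma_2$, and let $E_{L_j}$ be the electric fields for $\sigma_1$. Since the currents agree, the fields for $\sigma_2$ are $(1-h)E_{L_j}$. Thus $hE_{L_j}\in\G$ by \eqref{eq:weak}. Lemma~\ref{lem:G} and Proposition~\ref{prop:nonzero} show that $E_{L_j}\ne0$ almost everywhere. By Corollary~\ref{cor:chain}, the $b+1$ fields $|h|E_{L_j}$ are curl-free.

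These fields are linearly dependent modulo $\G$. So $|h|E\in\G$ for some $E=\sum a_jE_{L_j}$ whose coefficients are not all zero. Since $\sigma_1E\perp\G$,
\[
 \int_\Omega|h|\,\sigma_1|E|^2\,dx=0 .
\]
Lemma~\ref{lem:G} and Proposition~\ref{prop:nonzero} apply to $E$ as well. Hence $E\ne0$ almost everywhere, and $h=0$.
\end{proof}

\begin{example}\label{ex:torus}
One coil can fail when $b=1$. Let $\Omega$ be a solid torus of revolution, let $L$ be a coaxial circle, and let $\theta$ be the azimuthal angle. By symmetry $C_L=g\nabla\theta$, where $g$ is independent of $\theta$. The function $g$ is analytic and has no zeros off the axis and $L$. Indeed, at such a point it is a nonzero multiple of
\[
 \int_0^{2\pi}(A-B\cos\phi)^{-1/2}\cos\phi\,d\phi>0,\qquad A>B>0 .
\]
The field $C_L$ is divergence-free and tangent to $\partial\Omega$, so $\F_L(1)=C_L$. For small $t$, the function $r_t=1+tg^{-1}\cos\theta$ is positive on $\overline\Omega$, and
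\[
 r_tC_L=C_L+\nabla(t\sin\theta).
\]
By \eqref{eq:weak}, all the analytic conductivities $1/r_t$ have the same current $C_L$.
\end{example}

We next return to the measured signal, and allow the object itself to be unknown.

\begin{corollary}\label{cor:emf}
For $i=1,2$, let $\Omega_i$ be a bounded simply connected Lipschitz domain with a bounded measurable, uniformly positive conductivity $\sigma_i$. Let a coil $L$ and a nonempty open set $O$ lie outside $\overline{\Omega_1}\cup\overline{\Omega_2}$. Suppose that the two signals $m_L(t;y)$ agree for $t>0$ and $y\in O$, for two linearly independent fields $B_0$. Then $\Omega_1=\Omega_2$ and $\sigma_1=\sigma_2$.
\end{corollary}
\begin{proof}
Let $J_1,J_2$ be the currents, $W=J_1-J_2$ and $f=B_0\cdot\curl W$. By \eqref{eq:wave}, the difference of the signals is $t/\varrho$ times the spherical mean of $f$ at radius $c_0t$. Integration against $te^{-c_0^2t^2}\,dt$ shows that $f*e^{-|\cdot|^2}$ vanishes in $O$. This function is analytic, so it vanishes everywhere, and $f=0$ by the Fourier transform.

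As in \cite{Kun}, two directions are enough. The field $\curl W$ is now parallel to a fixed vector, divergence-free and compactly supported, so it is zero. Since $\div W=0$ and $W$ has compact support, $W=0$. By Proposition~\ref{prop:nonzero}, $\Omega_i=\{J_i\ne0\}$ up to a null set. Lipschitz domains that agree up to a null set are equal, and Theorem~\ref{thm:unique} finishes the proof.
\end{proof}

\section{Stability of recovering a discontinuous conductivity}\label{sec:stab}

To obtain a rate from Proposition~\ref{prop:chain}, we need power bounds for $Z$ and $\omega$. The following assumption holds throughout this section.

\begin{assumption}\label{as}
The domain $\Omega$ is bounded, simply connected and Lipschitz, and $L$ is a fixed coil.
\end{assumption}

We drop the subscript $L$ from $E$, $J$, $G$ and $w$. Constants $C,c>0$ and exponents $\kappa,\alpha\in(0,1]$ depend only on $\lambda,\Lambda,s,\Omega$ and $L$, unless stated otherwise. We use repeatedly that the $d$-neighborhood of $\partial\Omega$ has volume $O(d)$ as $d\to0$.

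\subsection{The size of the low-current region}

\begin{lemma}\label{lem:sub}
Let $\mathcal K$ be a family of harmonic vector fields on a connected open set $O$. Suppose that $\mathcal K$ is compact under locally uniform convergence and does not contain the zero field. For each compact $S\subset O$ there are $C,\kappa>0$, depending on $\mathcal K$ and $S$, such that
\[
 |\{x\in S:|H(x)|\le t\}|\le Ct^\kappa,\qquad H\in\mathcal K,\ t>0 .
\]
\end{lemma}
\begin{proof}
Fix $H^0\in\mathcal K$ and $x_0\in S$. By analyticity, $\partial_\xi^kH_i^0(x_0)\ne0$ for some unit vector $\xi$, index $i$ and order $k\ge0$. Then $|\partial_\xi^kH_i|\ge c>0$ on a ball about $x_0$, for all $H$ near $H^0$. If $k=0$, the sublevel set misses this ball for $t<c$. If $k\ge1$, we use the following estimate \cite{CCW}: a function with $|f^{(k)}|\ge c$ on an interval satisfies $|\{|f|\le t\}|\le C(k)(t/c)^{1/k}$. Apply it on each chord parallel to $\xi$. A finite covering of $\mathcal K\times S$ completes the proof.
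\end{proof}

\begin{proposition}\label{prop:small}
If $\sigma\in\Sigma^s(\lambda,\Lambda)$, then $|\{x\in\Omega:|E(x)|\le\tau\}|\le C\tau^\kappa$ for all $\tau>0$.
\end{proposition}
\begin{proof}
It suffices to treat $\tau=8^{-6n}$ for large integers $n$. Let
\[
 S=\{x\in\Omega:\dist(x,\partial\Omega)>8^{-n},\ |G(x)|>8^{-n}\}.
\]
Lemmas~\ref{lem:G} and~\ref{lem:sub} give $|\Omega\setminus S|\le C8^{-\kappa n}$.

We first find a scale with bounded doubling at each point of $S$. Put $\mathcal E_k(x)=\int_{B(x,8^{-k})}|E|^2$. Since $G$ is harmonic, $G*\varphi_\rho(x)=G(x)$ in \eqref{eq:LB}. Thus $\mathcal E_{2n}\ge c8^{-12n}$ on $S$, whereas $\mathcal E_n\le C$. For large $n$, it follows that $S$ is the union of the sets
\[
 S_k=\{x\in S:\mathcal E_{k-1}(x)\le8^{13}\mathcal E_k(x)\},\qquad n<k\le2n .
\]
We shall show that
\begin{equation}\label{eq:Sk}
 |S_k\cap\{|E|\le\tau\}|\le C8^{-\kappa k}.
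\end{equation}
Summation over $k$ then proves the proposition.

Fix $k$, put $\rho=8^{-k}$, and take a maximal $\rho$-separated subset $\{x_j\}$ of $S_k$. The balls $B(x_j,\rho)$ cover $S_k$. The balls $B_j=B(x_j,2\rho)$ have bounded overlap, and there are at most $C\rho^{-3}$ of them. With center $x_j$, let $M_j=\|E\|_{2,\rho}$. By \eqref{eq:LB}, $M_j\ge c\rho^2$. Applying \eqref{eq:LB} at the points of $B(x_j,4\rho)$ gives
\[
 \rho\|G\|_{L^\infty(B(x_j,4\rho))}\le C\|E\|_{2,8\rho}\le CM_j .
\]
Hence $\|E\|_{p,2\rho}\le CM_j$ by \eqref{eq:RH}.

Let $\bar\sigma_j$ be the mean of $\sigma$ on $B_j$, and let $\vartheta_j=\fint_{B_j}|\sigma-\bar\sigma_j|$. Bounded overlap yields
\[
 \sum_j\rho^3\vartheta_j\le C\sup_{|z|\le4\rho}\|D_z\sigma\|_{L^1}\le C\rho^s .
\]
So the balls with $\vartheta_j>\rho^{s/2}$ have total volume at most $C\rho^{s/2}$.

On any other ball, let $\psi\in H_0^1(B_j)$ solve
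\[
 \Delta\psi=\div E=\div\big((1-\sigma/\bar\sigma_j)E\big),
\]
and set $t=\rho^{s\gamma/4}$. The energy estimate and H\"older's inequality give
\[
 \|\nabla\psi\|_{2,2\rho}\le C\vartheta_j^\gamma\|E\|_{p,2\rho}\le Ct^2M_j .
\]
The field $H=E-\nabla\psi$ is harmonic in $B_j$, because $\div H=0$ and $\curl\curl H=\curl G=0$. For large $n$ it satisfies $\|H\|_{2,2\rho}\le CM_j$ and $\|H\|_{2,\rho}\ge M_j/2$. The rescaled fields $M_j^{-1}H(x_j+\rho\,\cdot)$ therefore belong to a fixed compact family on $B(0,2)$ which omits zero.

At a point where $|E|\le tM_j$, either $|H|\le2tM_j$ or $|\nabla\psi|>tM_j$. By Lemma~\ref{lem:sub} and Chebyshev's inequality,
\[
 |B(x_j,\rho)\cap\{|E|\le tM_j\}|\le C(t^\kappa+t^2)\rho^3 .
\]
Finally, $tM_j\ge\rho^3\ge\tau$ for large $n$. Summing over $j$ gives \eqref{eq:Sk}, after decreasing $\kappa$.
\end{proof}

\subsection{A global H\"older stability}

We first bound the translations of $E$, and approximate $J$ by the curl of a test field.

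\begin{lemma}\label{lem:reg}
Let $\sigma\in\Sigma^s(\lambda,\Lambda)$. Then
\begin{equation}\label{eq:trans}
 \|D_zE\|_{L^2(\R^3)}+\|D_zJ\|_{L^2(\R^3)}\le C|z|^\kappa,\qquad z\in\R^3 .
\end{equation}
Moreover, for each $d\in(0,1)$ there is $\Phi\in C_c^\infty(\Omega_d)$ such that
\begin{equation}\label{eq:Phi}
 \|\Phi\|_{C^2}\le Cd^{-4},\qquad\|\curl\Phi-J\|_{L^2(\Omega)}\le Cd^\kappa .
\end{equation}
\end{lemma}
\begin{proof}
Choose $\chi_d\in C_c^\infty(\Omega_{2d})$ with $0\le\chi_d\le1$, $\chi_d=1$ on $\Omega_{4d}$ and $|\nabla\chi_d|\le C/d$.

For \eqref{eq:trans} we may assume $0<|z|<1$. Take $d=|z|^{1/2}$. By \eqref{eq:Lp} and H\"older's inequality,
\begin{equation}\label{eq:product}
 D_zJ=\sigma D_zE+(D_z\sigma)E(\cdot+z),\qquad\|(D_z\sigma)E(\cdot+z)\|_{L^2}\le C|z|^{s\gamma}.
\end{equation}
In $\Omega_{2d}$ we have $\nabla D_zw=D_zC_L-D_zE$, and the $L^2$ norms of $D_zw$ and $D_zC_L$ there are at most $C|z|$. Testing $\div D_zJ=0$ with $\chi_d^2D_zw$ therefore gives
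\[
 \|\chi_dD_zE\|_{L^2}\le C\big(|z|^{s\gamma}+|z|/d\big).
\]
The field $(1-\chi_d)D_zE$ is supported within distance $4d$ of $\partial\Omega$, so its $L^2$ norm is at most $Cd^\gamma$ by \eqref{eq:Lp}. This proves \eqref{eq:trans} for $E$, and \eqref{eq:product} gives it for $J$.

Next, let $B=\curl\big((4\pi|\cdot|)^{-1}*J\big)$. The Calder\'on--Zygmund estimate and \eqref{eq:Lp} bound $B$ in $W^{1,p}_{\rm loc}(\R^3)$. Since $\div J=0$, we have $\curl B=J$. The circulation of $B$ along a smooth closed curve $L'\subset\R^3\setminus\overline\Omega$ equals $-\mu^{-1}\int_\Omega J\cdot G_{L'}$. It vanishes, because $G_{L'}$ is curl-free in the simply connected domain $\Omega$ and so belongs to $\G$. Thus $B=\nabla v$ outside $\overline\Omega$.

Extend $v$ into $\Omega$ by a $W^{2,p}$ extension operator for the Lipschitz exterior. Then $A=B-\nabla v$ vanishes outside $\Omega$, satisfies $\curl A=J$, and is bounded in $W_0^{1,p}(\Omega)$. Hardy's inequality gives $\|A/\dist(\cdot,\partial\Omega)\|_{L^p}\le C$. Consequently
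\[
 \|\curl(\chi_dA)-J\|_{L^2}\le\|(1-\chi_d)J\|_{L^2}+\|\nabla\chi_d\times A\|_{L^2}\le Cd^\gamma .
\]
By this bound and \eqref{eq:trans}, the field $\Phi=(\chi_dA)*\varphi_d$ satisfies \eqref{eq:Phi}.
\end{proof}

The central estimate is linear in the unknown and assumes no regularity of it. It uses the weak norm
\[
 \|q\|_*=\sup\Big\{\int_\Omega q\phi\,dx:\|\phi\|_{C^1(\R^3)}\le1\Big\}.
\]

\begin{proposition}\label{prop:linear}
Let $\sigma\in\Sigma^s(\lambda,\Lambda)$ and $J=\F_L(\sigma)$. For every measurable $q$ with $|q|\le\lambda^{-1}$ and every $u\in H^1(\Omega)$,
\[
 \|q\|_*\le C\|qJ-\nabla u\|_{L^2(\Omega)}^\alpha .
\]
\end{proposition}
\begin{proof}
Put $h=q\sigma$, $R=\nabla u-qJ$ and $\delta=\|R\|_{L^2}$. Since $\|q\|_*\le C$, we may assume that $\delta$ is small. Then \eqref{eq:setting} holds with $U=\Omega$. Fix an exponent $\kappa$ for which Proposition~\ref{prop:small} and Lemma~\ref{lem:reg} both hold. Thus $Z(\tau)\le C\tau^\kappa$ and $\omega(t)\le Ct^\kappa$.

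Fix an integer $k\ge5/\kappa$. Let $n\ge2$ be any integer with $\delta\le n^{-6k^3}$, and set
\[
 d=1/n,\qquad\tau=d^k,\qquad\ell=d^{k^2},\qquad\rho=d^{k^3}.
\]
Then $\ell/\rho$ is an integer, $3\ell\le d$ and $\delta\le\rho^6$. Each term in the parentheses in \eqref{eq:chain} is at most $Cd^5$. Take $\Phi$ from \eqref{eq:Phi} and put $Y=\curl\Phi$. In the frame given by Proposition~\ref{prop:chain}, we obtain $|\int F^\rho\cdot Y|\le Cd$.

Since $J=\sigma E$, definition \eqref{eq:F} shows that $F_i^\rho J_i=|F_i^\rho||J_i|$. Therefore
\[
 \sum_i\int|F_i^\rho||J_i|=\int F^\rho\cdot J\le Cd+\|F^\rho\|_{L^2}\|J-Y\|_{L^2}\le Cd^\kappa .
\]
Write $u_i^\rho=\rho^{-1}D_{\rho e_i}u$ in $\Omega_\rho$. By \eqref{eq:Fbounds} and \eqref{eq:Phi}, it follows that
\begin{equation}\label{eq:weighted}
 \sum_i\int|u_i^\rho||Y_i|\le Cd^\kappa .
\end{equation}

It remains to divide by the current. Given $\|\phi\|_{C^1}\le1$ and $t\in(0,1)$, define $X=\phi Y/(|Y|^2+t^2)$. This field is supported in $\Omega_d$, and
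\[
 |X|\le t^{-1},\qquad|X_i|\le t^{-2}|Y_i|,\qquad|\nabla X|\le Ct^{-2}d^{-4}.
\]
The quotient $u_i^\rho$ is an average of translates of $\partial_iu$ by at most $\rho$. Hence
\[
 \Big|\int(\partial_iu-u_i^\rho)X_i\Big|\le C\rho\|\nabla X\|_{L^\infty}\le Ct^{-2}d .
\]
With \eqref{eq:weighted} and $qJ=\nabla u-R$, this gives $|\int qJ\cdot X|\le Ct^{-2}d^\kappa$. Now write
\[
 \int_\Omega q\phi=\int_\Omega qJ\cdot X+\int_\Omega q(Y-J)\cdot X+\int_\Omega q\phi\,\frac{t^2}{|Y|^2+t^2}.
\]
The second integral is bounded by $Ct^{-1}d^\kappa$. In the third, the fraction is at most $t$ wherever $|Y|\ge\sqrt t$. By Proposition~\ref{prop:small} and Chebyshev's inequality, the rest of $\Omega$ has measure at most
\[
 |\{x\in\Omega:|J|\le2\sqrt t\}|+|\{|Y-J|>\sqrt t\}|\le C\big(t^{\kappa/2}+t^{-1}d^{2\kappa}\big).
\]
Thus $\|q\|_*\le C(t^{-2}d^\kappa+t^{\kappa/2})$. The choice $t=d^{\kappa/4}$ gives $\|q\|_*\le Cn^{-\kappa^2/8}$. If $\delta=0$, let $n\to\infty$. Otherwise, take the largest admissible $n$. This proves the claim with $\alpha=\kappa^2/(48k^3)$.
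\end{proof}

From now on $\alpha$ is the exponent of Proposition~\ref{prop:linear}, and $\beta=\alpha s/(1+s)$.

\begin{theorem}\label{thm:stab}
Under Assumption~\ref{as}, let $\sigma_1\in\Sigma^s(\lambda,\Lambda)$, $\sigma_2\in\Sigma(\lambda)$ and $J_i=\F_L(\sigma_i)$. Then
\begin{equation}\label{eq:weakstab}
 \|\sigma_1^{-1}-\sigma_2^{-1}\|_*\le C\|J_1-J_2\|_{L^2(\Omega)}^\alpha .
\end{equation}
If $\sigma_2\in\Sigma^s(\lambda,\Lambda)$ as well, then
\begin{equation}\label{eq:strongstab}
 \|\sigma_1-\sigma_2\|_{L^1(\Omega)}\le C\|J_1-J_2\|_{L^2(\Omega)}^\beta .
\end{equation}
\end{theorem}
\begin{proof}
Let $r_i=1/\sigma_i$ in $\Omega$ and $q=r_1-r_2$. From $r_iJ_i=C_L-\nabla w_i$ we get
\[
 qJ_1-\nabla(w_2-w_1)=r_2(J_2-J_1).
\]
Proposition~\ref{prop:linear} gives \eqref{eq:weakstab}. If both conductivities lie in $\Sigma^s(\lambda,\Lambda)$, then $\|D_zq\|_{L^1}\le C|z|^s$, because $|D_zr_i|\le\lambda^{-2}|D_z\sigma_i|$. For $t\in(0,1]$, it follows that
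\begin{equation}\label{eq:interp}
 \|q\|_{L^1}\le\|q-q*\varphi_t\|_{L^1}+\|q*\varphi_t\|_{L^1}\le C\big(t^s+t^{-1}\|q\|_*\big).
\end{equation}
Optimizing in $t$ and using $|\sigma_1-\sigma_2|\le\lambda^{-2}|q|$ proves \eqref{eq:strongstab}.
\end{proof}

\begin{remark}
The right side of \eqref{eq:strongstab} can be read off from the signals. Let $W=J_1-J_2$, and let $m^{(k)}$ be the difference of the signals for $B_0=e_k$. Since $\div W=0$, Plancherel's theorem and \eqref{eq:wave} give
\[
 2c_0^2\varrho^2\sum_{k=1}^3\|m^{(k)}(t;\cdot)\|_{L^2(\R^3)}^2
 =\|W\|_{L^2}^2-\big\langle\cos(2c_0t\sqrt{-\Delta})W,W\big\rangle .
\]
Suppose that $c_0t>\diam\Omega$. By Huygens' principle the last term is zero, and $m^{(k)}(t;\cdot)$ is supported in a bounded region outside $\overline\Omega$. So $\|J_1-J_2\|_{L^2}$ is a constant multiple of the $L^2$ norm of the signal differences over the exterior source positions.
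\end{remark}

\begin{example}
An a priori bound is necessary for \eqref{eq:strongstab}, and Lipschitz stability in these norms is false. Let $\Omega$ be a ball and $L$ a coaxial circle. As in Example~\ref{ex:torus}, $\F_L(1)=C_L=g\nabla\theta$. Fix a nonzero axisymmetric $\zeta\in C_c^\infty(\Omega)$, supported off the axis, with $|\zeta|\le1/2$. For $s\in[0,1]$, set
\[
 r_n=1+n^{-s}\zeta\cos n\theta,\qquad\sigma_n=1/r_n,\qquad J_n=\F_L(\sigma_n).
\]
Then $r_nC_L=C_L+\nabla(n^{-1-s}\zeta g\sin n\theta)+O(n^{-1-s})$. So $r_n(J_n-C_L)$ lies within $Cn^{-1-s}$ of $\G$. Pairing it with $J_n-C_L\perp\G$ gives
\[
 \|J_n-C_L\|_{L^2}\le Cn^{-1-s},\qquad\text{whereas}\qquad\|\sigma_n-1\|_{L^1}\ge cn^{-s}.
\]
The case $s=0$ shows that the inverse of $\F_L$ on $\Sigma(1/2)$ is not continuous into $L^1$. For $s>0$, the $\sigma_n$ lie in a fixed class $\Sigma^s(1/2,\Lambda)$, so no exponent larger than $s/(1+s)$ is possible in this geometry.
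\end{example}

\subsection{Recovering the conductivity by convex minimization}

The least-squares functional of \cite{QZ} differentiates the unknown and the data. We use a weak version which differentiates neither. Given $J^\delta\in L^2(\Omega)$, consider
\begin{equation}\label{eq:LS}
 \min_{r\in\Sigma(\lambda),\ w\in H^1(\Omega)}\|rJ^\delta-C_L+\nabla w\|_{L^2(\Omega)} .
\end{equation}
This problem is convex. It has a minimizer, since $\Sigma(\lambda)$ is weak-$*$ compact and $r\mapsto\dist_{L^2}(rJ^\delta-C_L,\G)$ is weak-$*$ lower semicontinuous.

\begin{corollary}\label{cor:convex}
Let $\sigma\in\Sigma(\lambda)$ and $\|J^\delta-\F_L(\sigma)\|_{L^2(\Omega)}\le\delta$, where $0<\delta\le1$. Let $r^\delta$ be the first component of any minimizer of \eqref{eq:LS}. Then $r^\delta\to1/\sigma$ weakly-$*$ in $L^\infty(\Omega)$ as $\delta\to0$. If $\sigma\in\Sigma^s(\lambda,\Lambda)$, then
\[
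 \|r^\delta*\varphi_t-1/\sigma\|_{L^1(\Omega)}\le C\delta^\beta\qquad\text{for }t=\delta^{\alpha/(1+s)} .
\]
\end{corollary}
\begin{proof}
Let $J=\F_L(\sigma)$. Comparison with $1/\sigma$ shows that the minimum in \eqref{eq:LS} is at most $\delta/\lambda$. Therefore
\[
 \dist_{L^2}\big((r^\delta-1/\sigma)J,\G\big)=\dist_{L^2}(r^\delta J-C_L,\G)\le2\delta/\lambda .
\]
Every weak-$*$ limit point $r$ thus satisfies $rJ-C_L\in\G$. By \eqref{eq:weak} this means that $\F_L(1/r)=J$, and Theorem~\ref{thm:unique} gives $r=1/\sigma$. If $\sigma\in\Sigma^s(\lambda,\Lambda)$, Proposition~\ref{prop:linear} gives $\|r^\delta-1/\sigma\|_*\le C\delta^\alpha$. As in \eqref{eq:interp}, the error after mollification is at most $C(t^{-1}\delta^\alpha+t^s)$.
\end{proof}

\section{Concluding remarks}\label{sec:con}

In a simply connected object, MAET with one coil determines the conductivity throughout the natural class $\Sigma(\lambda)$ of the forward problem. Every coil has this property, whatever its shape and position. With any positive fractional smoothness and a Lipschitz boundary, the recovery is H\"older stable on the whole object and can be carried out by convex minimization. Both results rest on the known nonzero curl of the electric field, which keeps the current from vanishing on sets of positive measure, and on the chain rule of Section~\ref{sec:chain}.

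The exponent $\beta$ produced by our proof is small, and we do not claim that it is optimal. The best exponent for discontinuous conductivities remains to be found. We also do not know whether the number $b+1$ of coils in Theorem~\ref{thm:unique} can be lowered when $b\ge2$.

\end{document}
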